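\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\HoTop}{\mathcal{H}oTop_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Realisability of arrows in the least dimension]{Realisability of arrows of spaces in the least possible dimension}
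\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every group $G$ we attach a simply-connected $5$-dimensional CW-complex $X_G$ whose group of self-homotopy equivalences is $G$, in such a way that every subgroup $H\le G_1\times G_2$ is the automorphism group of a homotopy class of maps $X_{G_1}\to X_{G_2}$. This solves, for arbitrary groups, the realisability problem in the arrow category of simply-connected spaces, which Costoya, M\'endez and Viruel raised and solved for finite groups.

We show that dimension $5$ is the least possible. For $n$-connected complexes with $n\ge 3$ and $n\neq 5$, we show that the least possible dimension is $2n+2$. The same sharp bounds hold for Kahn's problem of realising a single group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HoTop$ be the homotopy category of simply-connected pointed CW-complexes, and write $\E(X)$ for the automorphism group of an object $X$. Kahn's realisability problem asks which groups are of this form. Costoya and Viruel \cite{CV} proved that all finite groups are. For arbitrary groups, Benkhalifa \cite{Ben} proposed localisations of $116$-connected complexes of dimension $2341$. Bai, Liu and Yang \cite{BLY} pointed out errors in that argument and gave a corrected solution, by finite-dimensional complexes which are at least $903$-connected.

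Costoya, M\'endez and Viruel \cite{CMV} extended the problem from objects to arrows. The automorphism group of a morphism $f\colon A_1\to A_2$ consists of the pairs $(a_1,a_2)\in\Aut(A_1)\times\Aut(A_2)$ with $a_2f=fa_1$. In $\HoTop$ it is denoted by $\E(f)$.

\begin{question}[\cite{CMV}]\label{question}
Given a category $\mathcal C$ and groups $H\le G_1\times G_2$, does $\mathcal C$ contain a morphism $f\colon A_1\to A_2$ with $\Aut(A_i)\cong G_i$ and $\Aut(f)\cong H$?
\end{question}

They answered it positively for graphs and for commutative differential graded algebras. In $\HoTop$, the case that motivated their work, they did so for finite groups. Their spaces are at least $47$-connected, depend on $H$, and have a dimension that grows with the groups.

Our main result removes the finiteness hypothesis, makes the spaces independent of $H$, and brings the dimension down to
\[\delta(1)=5,\qquad \delta(n)=2n+2\quad (n\ge2).\]

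\begin{theorem}\label{thm:main}
Let $n\ge1$, $n\ne2,5$. For every group $G$ there are an $n$-connected CW-complex $X_G$ of dimension at most $\delta(n)$ and an isomorphism $\E(X_G)\cong G$ with the following property. For all groups $G_1,G_2$ and every $H\le G_1\times G_2$, there is a map $f\colon X_{G_1}\to X_{G_2}$ such that $\E(f)=H$ as a subgroup of $G_1\times G_2$.
\end{theorem}

The dimension cannot be lowered, even for a single finite group.

\begin{theorem}\label{thm:lower}
Let $n\ge1$. If $X$ is an $n$-connected CW-complex of dimension less than $\delta(n)$, then $\E(X)\not\cong\Z/5$.
\end{theorem}

No finiteness condition is imposed on $X$ here. This matters, because the complexes of Theorem \ref{thm:main} are not of finite type, even for finite $G$. Together, the two theorems give the following.

\begin{corollary}\label{cor}
Let $d(n)$ be the least $d$ such that Question \ref{question} has a positive answer, for all groups, among $n$-connected CW-complexes of dimension at most $d$. Then
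\[d(1)=5,\qquad d(n)=2n+2\quad\text{for } n\ge3,\ n\ne5,\]
while $6\le d(2)\le8$ and $12\le d(5)\le 14$. The same holds for the least dimension in which every group is $\E(X)$ for an $n$-connected $X$.
\end{corollary}

The upper bounds for $n=2,5$ come from the cases $n=3,6$. We have not determined the exact values of $d(2)$ and $d(5)$.

The combinatorial part of the proof also sharpens the theorem of \cite{CMV} on graphs, in which the graphs depend on $H$.

\begin{proposition}\label{prop:graphs}
For every group $G$ there is a connected bipartite simple graph $\G_G$ with $\Aut(\G_G)\cong G$, finite if $G$ is finite, such that every $H\le G_1\times G_2$ is the automorphism group of a morphism $\G_{G_1}\to\G_{G_2}$.
\end{proposition}

The constructions in \cite{BLY,Ben,CMV,CV} use algebraic models, where relations of high degree prevent the generators from being rescaled. We encode $G$ by quadratic data only. This gives a local space whose self-equivalences still include scalars, and we remove them by gluing it to a $p$-complete space. The main difficulty is to do so without creating self-equivalences that are invisible in homology. The gluing is a form of Sullivan's arithmetic square and of Zabrodsky's mixing \cite{Zab}. The use of independent $p$-adic numbers to force rigidity comes from abelian group theory, as in Corner's work \cite{Cor}. The use of Whitehead's exact sequence to produce self-equivalences of even order, in Section \ref{sec:lower}, follows \cite{CMV2}.

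\medskip

\emph{Outline of the paper.} Section \ref{sec:graphs} contains the combinatorics and Section \ref{sec:glue} the gluing lemma. Theorem \ref{thm:main} is proved in Section \ref{sec:five} for $n=1$, and in Section \ref{sec:high} for the other values of $n$. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. Section \ref{sec:example} gives an example.

\smallskip

Maps, homotopies and mapping spaces are pointed. We write $\Z_p$ for the $p$-adic integers. We refer to \cite{BK} for localisation and completion, and to \cite{Toda} for homotopy groups of spheres.

\section{Realisability in the arrow category of bipartite graphs}\label{sec:graphs}

We begin with a variant of the Cayley diagram that displays all coset spaces of a group and needs only twelve colours. See \cite{CMV3,Gro} for related constructions.

\begin{definition}\label{def:graph}
Let $\Omega=\bigsqcup_{N\le G}G/N$, and identify $G$ with $G/1\subseteq\Omega$. Write $\Omega=\{\omega_i\mid i\in I\}$, where $I$ is a well-ordered set with trivial $G$-action. Put $U=\Omega\sqcup I$ and
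\[T=\{(i,\gamma,\gamma\omega_i)\mid i\in I,\ \gamma\in G\}\cup\{(i,i,j)\mid i\le j\text{ in }I\}\subseteq U^3.\]
The edge-coloured graph $\Gamma_G$ has vertex set $V=U\sqcup T\sqcup\{o_1,o_2,o_3\}$ and the following edges:
\begin{enumerate}
\item a triangle on $o_1,o_2,o_3$, with colours $1,2,3$;
\item edges of colour $4$ from $o_1$ to all of $U$, and of colour $5$ from $o_2$ to all of $T$;
\item an edge from each $t\in T$ to each of its entries $u$, whose colour (one of $6,\dots,12$) records the set of positions of $t$ occupied by $u$.
\end{enumerate}
\end{definition}

The graph is connected, every edge lies on a cycle, and no two vertices of $\Omega$ are adjacent. Every edge joins two different sets among $U,T,\{o_1\},\{o_2\},\{o_3\}$, so the edges can be oriented $G$-invariantly.

\begin{lemma}\label{lem:graph}
The group of colour-preserving automorphisms of $\Gamma_G$ is $G$.
\end{lemma}

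\begin{proof}
Clearly $G$ acts faithfully. An automorphism fixes each $o_i$, preserves $U$ and $T$, and acts on $T$ entrywise. It preserves $I$, the set of first entries, and its well-ordering, so it fixes $I$ pointwise. It preserves $G$, the set of second entries outside $I$. If it sends $1$ to $\gamma$, then it sends $(i,1,\omega_i)$ to $(i,\gamma,\gamma\omega_i)$, so it acts as $\gamma$.
\end{proof}

Let $H\le G_1\times G_2$, and set $N_1=\{h\mid (h,1)\in H\}$ and $N_2=\{h\mid(1,h)\in H\}$. As in \cite{CMV}, Goursat's lemma provides the arrow. We use it in the following form.

\begin{lemma}\label{lem:goursat}
The rule $\sigma(h_1N_1)=h_2N_2$, for $(h_1,h_2)\in H$, defines a bijection from a subset of $G_1/N_1$ to a subset of $G_2/N_2$. A pair $(\gamma_1,\gamma_2)\in G_1\times G_2$ satisfies $\gamma_2\sigma=\sigma\gamma_1$, as partial maps, if and only if it lies in $H$.
\end{lemma}

\begin{proof}
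For $(h_1,h_2)\in H$ we have $h_1\in N_1$ if and only if $h_2\in N_2$, which gives the first claim. The graph of $\sigma$ is the subset $H/(N_1\times N_2)$ of $(G_1\times G_2)/(N_1\times N_2)$, and its stabiliser is $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graphs}]
To form $\G_G$, subdivide every edge of $\Gamma_G$ once and hang from the midpoint a path whose length is the colour of the edge. This graph is bipartite. The original vertices and the midpoints are the vertices lying on cycles, and the midpoints are those carrying a path. Hence $\Aut(\G_G)=G$.

Define $\G_{G_1}\to\G_{G_2}$ as follows. An original vertex $v$ goes to $\sigma v$ if this is defined, and to $o_1$ otherwise. An edge has at most one end $v$ in the domain of $\sigma$. If it has one, its midpoint goes to the midpoint of $\{o_1,\sigma v\}$, and otherwise to the midpoint of $\{o_1,o_2\}$. The hanging path is folded onto the edge joining that midpoint to $o_1$. A pair $(\gamma_1,\gamma_2)$ commutes with this morphism if and only if it commutes with $\sigma$.
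\end{proof}

\section{Gluing local and complete spaces}\label{sec:glue}

Let $\PP$ be a finite set of primes and $R=\Z[1/p\mid p\in\PP]$. Let $Y=\prod_{p\in\PP}\widehat Y_p$, where $\widehat Y_p$ is a simply-connected space whose homotopy groups are finitely generated $\Z_p$-modules. Then $\widehat Y_p$ is $p$-complete, $[Y,Y]=\prod_p[\widehat Y_p,\widehat Y_p]$, and the $R$-localisation of $Y$ is its rationalisation $Y_\Q$.

\begin{definition}
Let $Y$ be $n$-connected, $n\ge1$, and let $Z$ be an $n$-connected $R$-local space. A \emph{gluing map} is a map $g\colon Z\to Y_\Q$ such that $\pi_{n+1}Z\oplus\pi_{n+1}Y\to\pi_{n+1}Y_\Q$ is onto. We denote by $X(g)$ the functorial CW-approximation of the homotopy pullback of $Z\to Y_\Q\leftarrow Y$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $g\colon Z\to Y_\Q$ and $g'\colon Z'\to Y_\Q$ be gluing maps.
\begin{enumerate}
\item The space $X(g)$ is $n$-connected. If $H_i(Z)=0$ for $i\ge d$ and $H_i(Y;\F_p)=0$ for $i>d$ and $p\in\PP$, then $X(g)$ has the homotopy type of a CW-complex of dimension at most $d$.
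\item There is a function $[X(g),X(g')]\to[Z,Z']\times[Y,Y]$, compatible with composition, whose image consists of the pairs $(\phi,\psi)$ with $g'\phi\simeq\psi_\Q g$. A map is an equivalence if and only if its $\phi$ and $\psi$ are.
\item Such a pair has only one preimage if $\pi_1(\Map(Z,Y_\Q),g'\phi)$ is the product of the images of $\pi_1(\Map(Z,Z'),\phi)$ and $\pi_1(\Map(Y,Y),\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X(g)$. Its connectivity follows from the Mayer--Vietoris sequence of homotopy groups. The relative homotopy groups of $X\to Z$ are those of $Y\to Y_\Q$, so $X\to Z$ is an $R$-localisation. Those of $X\to Y$ are the $R$-modules $\pi_*(Y_\Q,Z)$, so $X\to Y$ is an $\F_p$-homology equivalence for $p\in\PP$.

For $i\ge d$ we have $H_i(X)\otimes R=0$. Also $H_i(X)$ has no $p$-torsion for $p\in\PP$, since $H_{i+1}(X;\F_p)=0$. Hence $H_i(X)=0$, and a homology decomposition proves (1).

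By the universal properties of localisation and completion, $\Map(X,X(g'))$ is the homotopy pullback of
\[\Map(Z,Z')\longrightarrow\Map(Z,Y_\Q)\longleftarrow\Map(Y,Y).\]
Its Mayer--Vietoris sequence gives (2) and (3).
\end{proof}

\section{Realisability by simply-connected complexes of dimension five}\label{sec:five}

In this section $p=7$ and $\PP=\{p\}$.

\subsection{Construction of the complete space}

Take generators $w_i$ of degree one, indexed by the nine points of the affine plane over $\F_3$. For a ring $\Lambda$ containing $1/6$, let $\LL_k(\Lambda)$ be the part of degree $k$ of the free graded Lie $\Lambda$-algebra that they generate. Put $W=\LL_1(\Q)$. For $t$ of degree two, $\ad t$ denotes the map $w\mapsto[t,w]$ on $W$.

\begin{lemma}\label{lem:kappa}
There is a linear surjection $\kappa\colon\LL_3(\Z_p)\to\Z_p^{12}$, with kernel $K$, which has the following properties (we also write $\kappa$ for its $\Q_p$-linear extension).
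\begin{enumerate}
\item $[\LL_1(\Z_p),K]=\LL_4(\Z_p)$.
\item $\kappa$ is injective on $\LL_3(\Q)$, and every $h\in GL(W)$ that preserves $K\otimes\Q$ is a scalar.
\item If $\rho\in\Hom(W,\LL_3(\Q))$ and $t\in\LL_2(\Q_p)$ satisfy $\kappa\rho=\kappa\ad t$, then $t\in\LL_2(\Q)$ and $\rho=\ad t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{i,j,k\}$ be one of the twelve lines of the plane. The multihomogeneous component $\LL_{ijk}$ of $\LL_3(\F_p)$ is spanned by $e_i=[w_i,[w_j,w_k]]$, $e_j$ and $e_k$, with the single relation $e_i+e_j+e_k=0$. Take the functional that sends these elements to $1,1,-2$ and vanishes on the other components. The twelve functionals form a surjection $\bar\kappa\colon\LL_3(\F_p)\to\F_p^{12}$. Let $\bar K$ be its kernel.

We claim that every multihomogeneous component of $\LL_4(\F_p)$ lies in $[\LL_1,\bar K]$. Its support has at most four points, so it contains at most one line. If the support is not a line, it has a point $l$ lying on no line contained in it. The component is spanned by brackets $[w_a,[w_b,[w_c,w_l]]]$, and $[w_b,[w_c,w_l]]\in\bar K$. If the support is a line, the component has the form
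\[[w_j,\LL_{iik}]+[w_k,\LL_{iij}]+[w_i,\LL_{ijk}].\]
The first two summands lie in $[\LL_1,\bar K]$. Their sum contains $[w_i,e_i]$, because $[w_i,[w_i,-]]=\frac12[[w_i,w_i],-]$ is a derivation. Since $\LL_{ijk}$ is spanned by $e_i$ and $\bar K\cap\LL_{ijk}$, the claim follows.

Lift $\bar\kappa$ to a map $\kappa$ whose matrix entries, in a basis of Lie monomials, are algebraically independent over $\Q$. This is possible because the cosets of $p\Z_p$ are uncountable. Nakayama's lemma gives (1), and $\kappa$ is clearly injective on $\LL_3(\Q)$. Moreover, $\kappa$ lies in every non-empty Zariski open set of matrices that is defined over $\Q$.

For independent $a,b\in W$, the tensor $[a,[a,b]]$ determines the plane $\langle a,b\rangle$. So a non-scalar $h$ does not act on $\LL_3(\Q)$ as a scalar, and it moves some subspace of codimension $12$. This is an open condition, so $h$ moves $K\otimes\Q$. This proves (2).

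For (3), regard $s\in\LL_2(\Q)$ as a symmetric matrix, so that $[s,w]=s\otimes w-w\otimes s$. Contracting the last two tensor factors gives a map $\LL_3(\Q)\to W$ that sends $[s,w]$ to $sw-\operatorname{tr}(s)w$. This vanishes for all $w$ only if $s=0$. Hence $\ad$ is injective on $\LL_2(\Q)$, and nine functionals on $\LL_3(\Q)$ detect all of $\ad\LL_2(\Q)$. Ten functionals then detect all of $D=\ad\LL_2(\Q)+\Q\rho$. This too is an open condition, so composition with $\kappa$ is injective on $D\otimes\Q_p$. Thus $\rho=\ad t$, and $t$ is rational because $\ad$ is injective and defined over $\Q$.
\end{proof}

Let $Y_0$ be the $p$-completion of a wedge of nine $2$-spheres. By Hilton's theorem \cite{Hil}, Whitehead products identify $\pi_{k+1}Y_0$ with $\LL_k(\Z_p)$ for $k\le4$. Attach $5$-cells to $Y_0$ along a $\Z_p$-basis of $K$ to obtain $Y_1$, and let $Y$ be the $p$-completion of $Y_1$. Its reduced $\F_p$-homology lies in degrees $2$ and $5$.

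\begin{lemma}\label{lem:Y}
We have $\pi_2Y=\LL_1(\Z_p)$, $\pi_3Y=\LL_2(\Z_p)$, $\pi_4Y=\LL_3(\Z_p)/K=\Z_p^{12}$ and $\pi_5Y=0$. A self-map of $Y$ is determined up to homotopy by its effect on $\pi_2$. Restriction to the nine spheres maps $\pi_1(\Map(Y,Y),\mathrm{id})$ onto $(\pi_3Y)^9$.
\end{lemma}

\begin{proof}
The fibre of $Y_0\to Y$ is the completion of the fibre of $Y_0\to Y_1$. So $(Y,Y_0)$ is $4$-connected, and the boundary map takes $\pi_5(Y,Y_0)$ isomorphically onto $K$. This gives $\pi_iY$ for $i\le4$ and shows that $\pi_5Y_0\to\pi_5Y$ is onto. The latter map kills $[\LL_1,K]$, so $\pi_5Y=0$.

The restriction $\Map(Y,Y)\simeq\Map(Y_1,Y)\to\Map(Y_0,Y)\simeq(\Omega^2Y)^9$ has as non-empty fibres products of copies of $\Omega^5Y$. These are connected, which proves the remaining claims.
\end{proof}

\subsection{Construction of the rational space and the gluing map}

Let $V$ be the vertex set of $\Gamma_G$. Let $S_W$ be a wedge of nine rational $2$-spheres, and let $S_v$ be a copy of the rational $2$-sphere for each $v\in V$. Define
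\[Z=\bigcup_{v}(S_W\times S_v)\ \cup\bigcup_{v\ne v'}(S_v\times S_{v'})\]
inside the weak product of $S_W$ and the $S_v$. This is the rationalisation of the $4$-skeleton of a product with cells in even dimensions. It therefore has the homotopy groups of the product through degree four:
\[A:=\pi_2Z=W\oplus\Q^{(V)},\quad \pi_3Z=\LL_2(\Q)\oplus\bigoplus_v\Q[v,v],\quad\pi_4Z=\LL_3(\Q).\]
Whitehead products between different factors vanish in this range. The space $C=H_4(Z)$ has a basis formed by the classes $v\cdot w_i$ and $v\cdot v'=v'\cdot v$ $(v\ne v')$.

We use the obstruction theory of Barcus and Barratt \cite{BB} in the following form. Let $u\colon Z\to T$ be a map to a simply-connected rational space. The group $\Hom(C,\pi_4T)$ acts transitively on the homotopy classes that agree with $u$ on $\pi_2$. We write this action as $u+\rho$; it is natural in $T$ and for self-maps of $Z$ preserving the wedge of spheres. The stabiliser of $u$ is the image of $\partial_u$ in the exact sequence
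\begin{equation}\label{eq:BB}
\Hom(C,\pi_5T)\to\pi_1(\Map(Z,T),u)\to\Hom(A,\pi_3T)\xrightarrow{\partial_u}\Hom(C,\pi_4T).
\end{equation}
Up to an overall sign, $(\partial_u\theta)(x\cdot y)=[\theta x,u_*y]+[\theta y,u_*x]$.

Choose $\tau_1,\dots,\tau_{12}\in\Q_p^{12}=\pi_4Y_\Q$ linearly independent over $\Q$ modulo $\kappa\LL_3(\Q)$. Choose also $\tau_0\in\Hom(W,\Q_p^{12})$ such that
\begin{equation}\label{eq:tau0}
\tau_0\notin\kappa\Hom(W,\LL_3(\Q))+\kappa\ad\LL_2(\Q_p).
\end{equation}
This is possible because the right-hand side is a countable union of translates of a $\Q_p$-subspace of dimension at most $45<108$.

\begin{definition}\label{def:g}
Let $g_0\colon Z\to S_W\to Y_\Q$ be the projection followed by the map given by the nine spheres. Define $\tau\in\Hom(C,\pi_4Y_\Q)$ by
\[\tau(o_1\cdot w)=\tau_0(w),\qquad\tau(v\cdot v')=\tau_c\ \text{ if $\{v,v'\}$ is an edge of colour $c$},\]
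and by zero on the other basis elements. Put $g=g_0+\tau$ and $X_G=X(g)$.
\end{definition}

We represent $g$ as follows. If $(v,v')$ is an oriented edge of colour $c$, then on $S_v\times S_{v'}$ it is the collapse onto $S_v\wedge S_{v'}$ followed by a fixed representative of $\tau_c$. On $S_W\times S_{o_1}$ it is $g_0$ altered by $\tau_0$ relative to $S_W\vee S_{o_1}$. On the other products it equals $g_0$. Then $g$ is strictly $G$-invariant, so $G$ acts on $X_G$.

Since $\Q+\Z_p=\Q_p$, the map $g$ is a gluing map. By Lemma \ref{lem:glue}, $X_G$ is simply connected and has dimension at most $5$ up to homotopy.

\subsection{Properties of the construction}

\begin{lemma}\label{lem:pairs}
If $\phi\in\E(Z)$ and $\psi\in\E(Y)$ satisfy $g\phi\simeq\psi_\Q g$, then $\psi\simeq\mathrm{id}$ and $\phi$ is homotopic to the action of an element of $G$.
\end{lemma}

\begin{proof}
Let $\alpha=\pi_2(\phi)$. For $a=w+\sum c_vv\in A$, the rank of $[a,-]\colon A\to\pi_3Z$ is the number of non-zero $c_v$, plus $9$ if $w\ne0$. So the elements of rank one are the non-zero multiples of vertices, and $W$ is their common centraliser. Hence $\alpha W=W$ and $\alpha v=\mu_v\gamma(v)$, for a permutation $\gamma$ of $V$ and scalars $\mu_v\in\Q^\times$.

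The map $\pi_2(\psi)$ is induced by $\alpha|_W$ and preserves $K$. By Lemma \ref{lem:kappa}(2), $\alpha|_W$ is a scalar $\lambda\in\Q^\times$. Thus $\psi$ acts on $\pi_4Y$ by $\lambda^3$.

Let $\phi_\alpha\colon Z\to Z$ be the restriction of a product map inducing $\alpha$, and write $\phi=\phi_\alpha+\rho$ with $\rho\in\Hom(C,\LL_3(\Q))$. Then
\[g\phi=g_0\phi_\alpha+(\tau\circ H_4(\phi_\alpha)+\kappa\rho),\qquad\psi_\Q g=\psi_\Q g_0+\lambda^3\tau.\]
The maps $g_0\phi_\alpha$ and $\psi_\Q g_0$ are homotopic, since both factor through $S_W$ and they agree on $\pi_2$. By \eqref{eq:BB}, there are $t_v\in\LL_2(\Q_p)$ such that
\begin{align}
\mu_v\mu_{v'}\,\tau(\gamma v\cdot\gamma v')-\lambda^3\tau(v\cdot v')+\kappa\rho(v\cdot v')&=0,\label{eq:vv}\\
\lambda\mu_v\,\tau(\gamma v\cdot w)-\lambda^3\tau(v\cdot w)+\kappa\rho(v\cdot w)&=\kappa[t_v,w].\label{eq:vw}
\end{align}

Read \eqref{eq:vv} modulo $\kappa\LL_3(\Q)$. It shows that $\gamma$ preserves edges, non-edges and colours, so $\gamma\in G$. It also shows that $\mu_v\mu_{v'}=\lambda^3$ on every edge. As $\Gamma_G$ is connected and contains a triangle, all $\mu_v$ equal one number $\mu$, and $\mu^2=\lambda^3$. Equation \eqref{eq:vw} for $v=o_1$, together with \eqref{eq:tau0}, gives $\lambda\mu=\lambda^3$. Hence $\lambda=\mu=1$, and $\psi\simeq\mathrm{id}$ by Lemma \ref{lem:Y}.

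The two equations now read $\kappa\rho(v\cdot v')=0$ and $\kappa\rho(v\cdot w)=\kappa[t_v,w]$. By Lemma \ref{lem:kappa}, we get $\rho(v\cdot v')=0$, $t_v\in\LL_2(\Q)$ and $\rho(v\cdot w)=[t_v,w]$. Define $\theta\colon A\to\pi_3Z$ by $\theta(v)=t_v$ and $\theta(W)=0$. Then $\rho=\pm\partial_{\phi_\alpha}\theta$, so $\phi\simeq\phi_\alpha\simeq\gamma$.
\end{proof}

\begin{proposition}
The action of $G$ induces an isomorphism $G\cong\E(X_G)$.
\end{proposition}

\begin{proof}
The action is faithful on $A$. By Lemma \ref{lem:pairs}, it remains to check the condition of Lemma \ref{lem:glue}(3) at $(\mathrm{id},\mathrm{id})$.

As $\pi_5Y_\Q=0$, the sequence \eqref{eq:BB} identifies $\pi_1(\Map(Z,Y_\Q),g)$ with the group of those $\theta\colon A\to\LL_2(\Q_p)$ for which $\kappa\ad\theta(v)=0$ for all $v$. By Lemma \ref{lem:kappa}(3), this group is $\Hom(W,\LL_2(\Q_p))=\LL_2(\Q_p)^9$. The image of $\pi_1(\Map(Z,Z),\mathrm{id})$ contains $\LL_2(\Q)^9$, by \eqref{eq:BB} for $T=Z$. The image of $\pi_1(\Map(Y,Y),\mathrm{id})$ is $\LL_2(\Z_p)^9$, by Lemma \ref{lem:Y}. These two subgroups add up to the whole group.
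\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for \texorpdfstring{$n=1$}{n=1}}

Let $g_i\colon Z_i\to Y_\Q$ be the gluing map for $G_i$, and let $\sigma$ be as in Lemma \ref{lem:goursat}. Define $\phi_H\colon Z_1\to Z_2$ by moving the coordinate in $S_v$ to $S_{\sigma v}$ whenever $\sigma v$ is defined, and discarding all other coordinates. No two vertices in the range of $\sigma$ are adjacent, so $g_2\phi_H$ is constant. On points of the homotopy pullback we may therefore set
\[f(z,\omega,y)=(\phi_H(z),\mathrm{const},*).\]
If $(\gamma_1,\gamma_2)\in H$, then $\gamma_2f=f\gamma_1$. Conversely, if $\gamma_2f\simeq f\gamma_1$, then the effect on $\pi_2\otimes\Q$ gives $\gamma_2\sigma=\sigma\gamma_1$. Hence $\E(f)=H$. \hfill$\square$

\section{Realisability by highly connected complexes}\label{sec:high}

In this section $m=n+1\ge4$ and $m\neq6$. We look for $(m-1)$-connected complexes of dimension $2m$.

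\subsection{Families of rigid complexes}

Fix a prime $p$. For finite spectra, $\{-,-\}$ denotes stable homotopy classes tensored with $\Z_p$, and homotopy groups are also taken at $p$. Call $T$ \emph{faithful} if $\{T,T\}$ acts faithfully on $H_*(T;\Z_p)$. Write $M^k=S^k\cup_pe^{k+1}$.

\begin{lemma}\label{lem:cofibre}
Let $T$ be the cofibre of $a\colon F\to E$, where all cells of $F$ have dimension greater than $\dim E$. Every self-map of $T$ is compatible with self-maps $u$ of $E$ and $v$ of $F$ such that $ua=av$. If $E$ and $F$ are faithful and
\begin{equation}\label{eq:kill}
\{\Sigma F,E\}=\{\Sigma E,E\}\circ\Sigma a+a\circ\{\Sigma F,F\},
\end{equation}
then $T$ is faithful.
\end{lemma}

\begin{proof}
The first claim holds because $\{E,\Sigma F\}=0$. We have $H_*T=H_*E\oplus H_*\Sigma F$. If a self-map vanishes on homology, then $u=0$, so it factors through a map $\Sigma F\to T$. The composite $\Sigma F\to T\to\Sigma F$ vanishes on homology and is therefore null. So the self-map factors as $T\to\Sigma F\to E\to T$, and it is null by \eqref{eq:kill}.
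\end{proof}

The next spectra are string complexes of the kind classified by Henn \cite{Henn}.

\begin{lemma}\label{lem:string}
Let $p$ be odd, $q=2p-2$ and $0\le r\le q-2$. There is a faithful spectrum $T(p,r)$, with cells in dimensions from $0$ to $q+r$, whose homology is $\Z$ in two degrees and $\Z/p$ or $0$ in the others. The two degrees are $0$ and $q+r$ if $r$ is even, and $0$ and $r$ if $r$ is odd. Every self-map acts on $H_*(T(p,r);\F_p)$ by a single scalar.
\end{lemma}

\begin{proof}
Let $E$ be the $r$-skeleton of $S^0\vee M^1\vee M^3\vee\cdots$, and let $F$ be the $(q-1+r)$-skeleton of $M^{q-1}\vee M^{q+1}\vee\cdots$. For $0\le i\le r$, the spectrum $E$ has one cell $x_i$ of dimension $i$, and $F$ has one cell $y_i$ of dimension $q-1+i$.

The only non-zero positive stem below $2q-1$ is $\pi^s_{q-1}=\F_p\alpha_1$. It follows that there are no essential maps between different summands of $E$, or of $F$, so both are faithful. Now smash the Postnikov tower of the sphere with $E$. For $F'$ with cells in dimensions from $q-1$ to $2q-2$, only the layer $\Sigma^{q-1}H\F_p\wedge E$ contributes to $\{F',E\}$. This gives a natural isomorphism
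\[\{F',E\}\cong\bigoplus_i\Hom\big(H_{i+q-1}(F';\F_p),H_i(E;\F_p)\big).\]

Let $a\colon F\to E$ correspond to $y_i\mapsto x_i$ for all $i$, and let $T(p,r)$ be its cofibre. Its homology is as stated. The relation $ua=av$ says that a self-map has the same scalar modulo $p$ on $x_i$ and on $y_i$. The Bockstein joins $y_{i-1}$ to $y_i$ for odd $i$, and $x_{i-1}$ to $x_i$ for even $i$. So all the scalars agree.

The group $\{\Sigma F,E\}$ has a basis $\varphi_i\colon\Sigma y_{i-1}\mapsto x_i$, for $1\le i\le r$. If $i$ is odd, then $x_{i-1}$ is the top cell of a summand and $x_i$ is the bottom cell of the next one. Pinching and including gives $\theta\colon\Sigma E\to E$ with $\theta\circ\Sigma a=\pm\varphi_i$. If $i$ is even, the cells $y_{i-1}$ and $y_i$ give in the same way $\theta\colon\Sigma F\to F$ with $a\theta=\pm\varphi_i$. This proves \eqref{eq:kill}.
\end{proof}

Two further spectra are needed for $m=10,14$. We recall from \cite[Chapter XIII]{Toda} that the non-zero positive $3$-primary stems through degree $10$ are $\pi^s_3$, $\pi_7^s$ and $\pi_{10}^s$. They have order $3$, with generators $\alpha_1,\alpha_2,\beta_1$, and up to signs
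\begin{equation}\label{eq:toda}
\alpha_2=\langle\alpha_1,3,\alpha_1\rangle=\langle\alpha_1,\alpha_1,3\rangle=\langle3,\alpha_1,\alpha_1\rangle,\qquad\beta_1=\langle\alpha_1,\alpha_1,\alpha_1\rangle.
\end{equation}

\begin{lemma}\label{lem:small}
For $p=2,3$ there is a faithful spectrum $T_p$, with cells in dimensions from $0$ to at most $8$, whose homology is $\Z$ in degrees $0,4,6$. The other homology groups are $0$ for $p=2$, and $\Z/3$ or $0$ for $p=3$. Every self-map of $T_3$ acts on $H_*(T_3;\F_3)$ by a single scalar, and $\pi_{10}T_3=(\pi_7T_3)\circ\alpha_1$.
\end{lemma}

\begin{proof}
Let $T_2=S^0\cup_\nu e^4\cup_{\tilde\eta}e^6$, where $\tilde\eta$ is a coextension of $\eta$. Recall that $\pi_4^s=\pi_5^s=0$ and that $\nu^2$ generates $\pi_6^s$. So $\pi_6(S^0\cup_\nu e^4)$ is generated by $\tilde\eta\eta$, which dies in $T_2$. Hence the Hurewicz map of $T_2$ is injective in degrees $0,4,6$, and induction over the cells shows that $T_2$ is faithful.

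Now let $p=3$ and $C=S^0\cup_{\alpha_1}e^4$. Let $\tilde\alpha\in\pi_7C$ be a coextension of $\alpha_1$. By \eqref{eq:toda}, $\pi_7C=\Z/9$. Write $i$ for the inclusion of the bottom cell of a Moore spectrum and $j$ for the pinch map. Let $\mathsf A\colon M^{k+4}\to M^k$ be the Adams map, so that $j\mathsf Ai=\alpha_1$ and $j\mathsf A^2i=\pm\alpha_2$ \cite{Adams}. Put $E=C\vee M^2$ and $F=S^5\vee M^6$. Let $T_3$ be the cofibre of the map $a\colon F\to E$ given by
\[a|_{S^5}=(0,i\alpha_1),\qquad a|_{M^6}=(\tilde\alpha j,\mathsf A).\]
It has one cell in each of the dimensions $0,4,8,7,3,2,6$. Consecutive cells in this list are joined by $P^1$ or by the Bockstein, which proves the claim about scalars.

The summands of $E$ and $F$ are faithful, and there are no essential maps between different summands of either. So $E$ and $F$ are faithful. The list of stems gives
\[\{\Sigma F,E\}=\pi_6M^2\oplus\{M^7,C\}\cong\Z/3\oplus\Z/3.\]
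The first summand is generated by $\mathsf Ai=ai$. Let $\zeta\in\pi_4C$ have degree $3$ on the top cell, and consider $\Sigma E\to M^3\xrightarrow{j}S^4\xrightarrow{\zeta}C$. Its composite with $\Sigma a$ vanishes on $S^6$. On the bottom cell of $M^7$ it is $\pm\zeta\alpha_1$, which is non-zero by \eqref{eq:toda}. So it generates the second summand. This proves \eqref{eq:kill}, and $T_3$ is faithful.

Finally, $\pi_9F$ is generated by $i\alpha_1$, and $\mathsf Ai\alpha_1=\pm i\alpha_2\ne0$ by \eqref{eq:toda}. Hence $\pi_{10}E\to\pi_{10}T_3$ is onto. The generator $\mathsf A^2i$ of $\pi_{10}M^2$ is the second component of $a\mathsf Ai$, so $\pi_{10}C\to\pi_{10}T_3$ is onto too. The group $\pi_{10}C$ is generated by $\beta_1$ on the bottom cell, which is $\pm\tilde\alpha\alpha_1$.
\end{proof}

We now pass to spaces. For a finite complex $Y_p$, let $\widehat Y_p$ be its $p$-completion. If $H_d(Y_p;\Q)=\Q$, a self-map of $\widehat Y_p$ has a \emph{degree} in dimension $d$, namely the element of $\Z_p$ by which it acts on $H^d(\widehat Y_p;\Z_p)$ modulo torsion.

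\begin{proposition}\label{prop:rigid}
There are a set of integers $J\subseteq[m+2,2m-3]$, a finite set of primes $\PP$, and $(m-1)$-connected finite complexes $Y_p$ $(p\in\PP)$ of dimension at most $2m$, such that the following hold.
\begin{enumerate}
\item No two elements of $J$ are consecutive, and $\pi_j(S^i)\otimes R=0$ for $i<j$ in $J\cup\{m\}$, where $R=\Z[1/p\mid p\in\PP]$.
\item $\pi_{2m}(Y_p)\otimes\Q=0$. For $d<2m$, the group $\widetilde H_d(Y_p;\Q)$ is $\Q$ if $d\in D_p$ and $0$ otherwise, where $J\subsetneq D_p\subseteq J\cup\{m,2m-1\}$.
\item Let signs $\varepsilon_d=\pm1$ be given for $d\in J\cup\{m,2m-1\}$, with $\varepsilon_{2m-1}=1$. Suppose that each $\widehat Y_p$ has a self-map $\psi_p$ of degree $\varepsilon_d$ in every dimension $d\in D_p$. Then all $\varepsilon_d$ equal $1$, and all $\psi_p$ are homotopic to the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
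By Freudenthal's theorem, a finite spectrum with cells in dimensions from $k$ to $2k-1$ is the suspension spectrum of a $(k-1)$-connected complex $Y'$ with the same cells. If $\dim Y'\le2k-2$, then $[\widehat Y',\widehat Y']=\{Y',Y'\}$. The same holds in dimension $2k-1$ if $k$ and $p$ are odd and $Y'$ has a single $k$-cell. Indeed, stabilisation is onto on $\pi_{2k-1}Y'$, and its kernel is generated by $[\iota_k,\iota_k]$, which has order at most two. We use these facts without further mention.

For even $t\ge4$, let $p(t)$ be the largest prime $p\le t/2+1$, and put $q=2p-2$. Bertrand's postulate gives $q\le t\le2q-2$. So $T(t):=T(p,t-q)$ is defined, and has infinite homology in degrees $0$ and $t$. In each of the following cases (1) and (2) are immediate, and we check (3).

\emph{Case 1: $m$ odd.} Take $J=\emptyset$, $\PP=\{p\}$ with $p=p(m-1)$, and $Y_p=\Sigma^mT(m-1)$. Lemma \ref{lem:string} gives $\varepsilon_m\equiv\varepsilon_{2m-1}=1\pmod p$. So $\psi_p$ is the identity on homology, and hence is homotopic to the identity.

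\emph{Case 2: $m\ge18$ even.} Take $J=\{m+5\}$ and $\PP=\{5,p\}$, where $p=p(m-6)\ge7$. Let $Y_5=\Sigma^mT(5,5)$ and $Y_p=\Sigma^{m+5}T(m-6)$. Then $\varepsilon_m\equiv\varepsilon_{m+5}\pmod5$ and $\varepsilon_{m+5}\equiv1\pmod p$, and we conclude as before.

\emph{Case 3: $m=4,8,12,16$.} Here $\pi_{2m-1}S^m$ contains a suspension $\alpha$ of order $3$, and $\pi_{2m}S^m$ has no $3$-torsion \cite{Toda}. Take $J=\emptyset$, $\PP=\{3\}$ and $Y_3=S^m\cup_{[\iota,\iota]+\alpha}e^{2m}$. Since $\psi_3$ extends over the top cell, $[\iota,\iota]+\varepsilon_m\alpha$ is a $\Z_3$-multiple of $[\iota,\iota]+\alpha$. So $\varepsilon_m=1$. As $\pi_{2m}\widehat Y_3=0$, we get $\psi_3\simeq\mathrm{id}$.

\emph{Case 4: $m=14$.} Take $J=\{18,20\}$ and $\PP=\{2,3,5\}$. Let $Y_p=\Sigma^{14}T_p$ for $p=2,3$, and let
\[Y_5=(S^{14}\vee S^{18}\vee S^{20})\cup_{[\iota_{14},\iota_{14}]+\alpha}e^{28},\]
where $\alpha\in\pi_{27}S^{20}$ has order $5$. As in Case 3, $\varepsilon_{20}=1$. Lemma \ref{lem:small} then shows that all signs are $1$ and that $\psi_2$ and $\psi_3$ are the identity. So is $\psi_5$, because it is the identity on the three spheres and $\pi_{28}\widehat Y_5=0$.

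\emph{Case 5: $m=10$.} Take $J=\{14,16\}$, $\PP=\{2,3\}$ and $Y_2=\Sigma^{10}T_2$. Let $Y'=\Sigma^{10}T_3$. No cell is attached to its $16$-cell, so there is a pinch map $Y'\to S^{16}$. Since $\alpha_1^2=0$, the subcomplex $M^{12}\cup e^{16}$ carries a class $\omega\in\pi_{19}$ that pinches to $\alpha_1$. Put $Y_3=Y'\cup_{\omega+[\iota_{10},\iota_{10}]}e^{20}$.

Modulo $3$, the top cohomology class is a non-zero multiple both of the square of the class of degree $10$ and of $P^1$ of the class of degree $16$. Hence $\varepsilon_{16}=\varepsilon_{10}^2=1$. By Lemma \ref{lem:small}, all signs are $1$, $\psi_2\simeq\mathrm{id}$, and $\psi_3$ is homotopic to the identity on $Y'$.

So $\psi_3$ is the identity altered on the top cell by some $\xi\in\pi_{20}\widehat Y_3$. The attaching map has infinite order, so $\xi$ comes from $\pi_{20}\widehat Y'$. This group injects into the stable one by the EHP sequence, because $\pi_{21}(Y'\wedge Y')$ and $[\iota_{11},\iota_{11}]$ vanish at $3$. By Lemma \ref{lem:small}, $\xi=\theta\circ\alpha_1$ for some $\theta\in\pi_{17}\widehat Y'$. The coaction $Y'\to Y'\vee S^{16}$ turns $\theta$ into a self-homotopy of the inclusion $Y'\to\widehat Y_3$. Extending this homotopy over the top cell alters the identity by $\pm\theta\circ\alpha_1$. Therefore $\psi_3\simeq\mathrm{id}$.
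\end{proof}

From now on we fix these data and put $Y=\prod_{p\in\PP}\widehat Y_p$.

\subsection{Families of local spaces}

For a free $R$-module $A$, let $S_A$ be a wedge of $R$-local $m$-spheres with $H_m=A$, together with one $R$-local $j$-sphere for each $j\in J$. By Hilton's theorem, $\pi_{2m-2}S_A$ and $\pi_{2m}S_A$ have finite exponent, and $\pi_{2m-1}S_A$ is the sum of a free $R$-module and a group of finite exponent. The space $L(A)=\pi_{2m-1}S_A\otimes\Q$ is spanned by Whitehead products. It is the symmetric square of $A\otimes\Q$ if $m$ is even, and the exterior square if $m$ is odd.

Let $S$ be the rational $(2m-2)$-sphere, a complex of dimension $2m-1$. The universal coefficient sequence for homotopy groups gives
\[[S,S_A]=\Ext(\Q,\pi_{2m-1}S_A),\qquad[\Sigma S,S_A]=0.\]
The first group contains $\Ext(\Q,R)\otimes_\Q L(A)$, naturally in $A$. The $\Q$-vector space $\Ext(\Q,R)$ has infinite dimension, and we fix independent elements $\xi_1,\dots,\xi_{17}$ in it.

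\begin{definition}
Let $C_\bullet=(C_1,\dots,C_{17})$ be subspaces of $L(A)$, and put $B=\bigoplus_i\xi_i\otimes C_i\subseteq[S,S_A]$. The space $Z(A,C_\bullet)$ is obtained from $S_A$ by attaching cones on copies of $S$ along a basis of $B$.
\end{definition}

This space is $R$-local and is rationally a wedge of spheres. Its homology is $B$ in degree $2m-1$ and vanishes above that degree.

\begin{lemma}\label{lem:local}
Homotopy classes of maps $Z(A,C_\bullet)\to Z(A',C'_\bullet)$ correspond bijectively, through homology, to pairs $(\alpha,\nu)\in\Hom(A,A')\times R^J$ such that $L(\alpha)C_i\subseteq C'_i$ for all $i$. The induced map on $H_{2m-1}$ is $1\otimes L(\alpha)$.
\end{lemma}

\begin{proof}
Call the two spaces $Z$ and $Z'$. By the Blakers--Massey theorem, the map from $\bigvee S$ to the fibre of $S_{A'}\to Z'$ is $(3m-4)$-connected. Since $3m-4>\dim S$, there is an exact sequence
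\[0=[\Sigma S,S_{A'}]\to[\Sigma S,Z']\to B'\to[S,S_{A'}]\to[S,Z'],\]
in which the map from $B'$ is the inclusion. Hence $[\Sigma S,Z']=0$, so a map $Z\to Z'$ is determined by its restriction to $S_A$. By Proposition \ref{prop:rigid}(1),
\[[S_A,Z']=[S_A,S_{A'}]=\Hom(A,A')\times R^J.\]
By exactness, such a map extends to $Z$ if and only if it carries $B$ into $B'$. The extension is then a map of mapping cones, which gives the last claim.
\end{proof}

Let $V$ be the vertex set of $\Gamma_G$, and let $A$ have basis $\{v,\bar v\mid v\in V\}$. For $c\le12$, let $C_c$ be spanned by the $[v,\bar w]$ with $\{v,w\}$ an edge of colour $c$. Let
\begin{gather*}
C_{13}=\langle[v,w]\mid v,w\in V\rangle,\qquad C_{14}=\langle[\bar v,\bar w]\mid v,w\in V\rangle,\\
C_{15}=\langle[v,\bar v]\mid v\in V\rangle,\qquad C_{16}=\langle[o_1,o_2+\bar o_2]\rangle,\\
C_{17}=\langle[v,\bar w]-[v',\bar w']\mid\{v,w\},\{v',w'\}\text{ edges}\rangle,
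\end{gather*}
where edges are taken in both orders. Put $Z_G=Z(A,C_\bullet)$.

\begin{lemma}\label{lem:EZ}
The elements of $\E(Z_G)$ are the pairs $(\lambda\gamma,\nu)$ with $\gamma\in G$, $\lambda\in R^\times$ and $\nu\in(R^\times)^J$.
\end{lemma}

\begin{proof}
These pairs clearly give self-equivalences. Conversely, let $\alpha\in GL(A)$ preserve every $C_i$. By $C_{13}$ and $C_{14}$, it preserves the span of the $v$ and the span of the $\bar v$. The tensors of rank one in $\langle v\otimes\bar v\mid v\in V\rangle$ are multiples of the $v\otimes\bar v$. So $C_{15}$ gives $\alpha v=\mu_v\gamma(v)$ and $\alpha\bar v=\mu'_v\overline{\gamma(v)}$ for a permutation $\gamma$. By $C_1,\dots,C_{12}$, we have $\gamma\in G$. By $C_{17}$, the product $\mu_v\mu'_w$ is the same for all adjacent $v,w$. As $\Gamma_G$ is connected and contains a triangle, $\mu$ and $\mu'$ are constant. By $C_{16}$, they are equal.
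\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for \texorpdfstring{$n\ge3$}{n at least 3}}

Let $Z_0=Z(A_0,C^0_\bullet)$, where $A_0=Ro_1\oplus Ro_2$ and every $C_i^0$ is $L(A_0)$. The coordinate projection $A\to A_0$, with $\nu=1$, defines a map $c\colon Z_G\to Z_0$. By Lemma \ref{lem:local}, $c\gamma\simeq c$ for $\gamma\in G$.

Both $Z_G$ and $Z_0$ carry the homology classes $z_m=o_1$, $z_j=[S^j]$ for $j\in J$, and $z_{2m-1}=\xi_{13}\otimes[o_1,o_2]$, and $c$ preserves them. For $d\in D_p$, a generator of $H^d(\widehat Y_p;\Z_p)$ modulo torsion rationalises to a class $u_{p,d}\in H^d(Y_\Q;\Q_p)$. The rational Hurewicz map of $Y_p$ is onto in degrees below $2m$, and $Z_0$ is rationally a wedge of spheres. So we can choose $g_0\colon Z_0\to Y_\Q$ such that
\[\langle g_0^*u_{p,d},z_d\rangle\ne0\qquad\text{for all }p\in\PP,\ d\in D_p.\]
Put $g=g_0c$. This is a gluing map, since $R$ is dense in $\prod_{p\in\PP}\Q_p$. By Lemma \ref{lem:glue}, $X_G=X(g)$ is $n$-connected and has dimension at most $2m=2n+2$ up to homotopy.

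The reduced homology of $Z_G$ lies in degrees $d\in J\cup\{m,2m-1\}$. For these $d$, Proposition \ref{prop:rigid} and the rational Hurewicz theorem give $\pi_{d+1}Y_\Q=0$. So every component of $\Map(Z_G,Y_\Q)$ is simply connected. By Lemma \ref{lem:glue}, maps between the spaces $X_G$ correspond bijectively to compatible pairs $(\phi,\psi)$.

Let $(\phi,\psi)$ be a self-equivalence of $X_G$, with $\phi=(\lambda\gamma,\nu)$. Then $\phi$ multiplies $z_m$, $z_j$ and $z_{2m-1}$ by $\lambda$, $\nu_j$ and $\lambda^2$ respectively. Pairing with $g^*u_{p,d}$ shows that these numbers are the degrees of $\psi_p$ in the dimensions $d\in D_p$. Since $J\subsetneq D_p$, the elements $\lambda$ and $\nu_j$ of $R^\times$ are $p$-adic units for every $p\in\PP$. They are therefore $\pm1$. By Proposition \ref{prop:rigid}(3), they equal $1$ and $\psi\simeq\mathrm{id}$. Conversely, $(\gamma,\mathrm{id})$ is compatible for every $\gamma\in G$. Hence $\E(X_G)\cong G$.

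Now let $H\le G_1\times G_2$. Define $\alpha$ by $v\mapsto\sigma v$ and $\bar v\mapsto\overline{\sigma v}$ when $\sigma v$ is defined, and by zero on the other basis elements. It respects $C_{13}$, $C_{14}$ and $C_{15}$. It kills the other $C_i$, because the domain of $\sigma$ contains neither $o_1$ nor an edge. So $(\alpha,0)$ defines a map $\phi_H\colon Z_{G_1}\to Z_{G_2}$, and $c\phi_H\simeq*$ by Lemma \ref{lem:local}. Let $f\colon X_{G_1}\to X_{G_2}$ correspond to the compatible pair $(\phi_H,*)$. Then $\gamma_2f\simeq f\gamma_1$ if and only if $\gamma_2\alpha=\alpha\gamma_1$. By Lemma \ref{lem:goursat}, $\E(f)=H$. \hfill$\square$

\section{Non-realisability in lower dimensions}\label{sec:lower}

Theorem \ref{thm:lower} is the conjunction of the next two propositions.

\begin{proposition}\label{prop:stable}
If $X$ is $n$-connected, $n\ge1$, and $\dim X\le2n+1$, then $\E(X)\not\cong\Z/5$.
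\end{proposition}

\begin{proof}
Suppose that $\E(X)\cong\Z/5$, and let $\Lambda$ be the ring of stable self-maps of $X$. The map $X\to\Omega^\infty\Sigma^\infty X$ is $(2n+1)$-connected, so $[X,X]\to\Lambda$ is onto. A lift of a unit is a homology isomorphism, so $\Lambda^\times$ is a quotient of $\Z/5$. In particular $-1=1$ in $\Lambda$. A unit of order $5$ would generate a quotient of $\F_2[t]/(t^5-1)=\F_2\times\F_{16}$ with $15$ units. Hence $\Lambda^\times=1$.

Thus $\E(X)$ is the set of lifts of the stable identity. By obstruction theory, this set is one orbit of $H^{2n+1}(X;\pi)$, where $\pi$ is $\pi_{2n+1}$ of the fibre of $X\to\Omega^\infty\Sigma^\infty X$. That group is an $\F_2$-vector space, because $2=0$ in $\Lambda$. So it has no orbit with five elements.
\end{proof}

\begin{proposition}
If $X$ is simply connected and $\dim X\le4$, then $\E(X)\not\cong\Z/5$.
\end{proposition}

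\begin{proof}
Suppose that $\E(X)\cong\Z/5$. By Proposition \ref{prop:stable}, $H_2=H_2(X)\ne0$. Consider Whitehead's exact sequence
\[\pi_4\to H_4\xrightarrow{b}\Gamma(H_2)\xrightarrow{i}\pi_3\to H_3\to0,\]
in which $H_4$ is free. By a \emph{symmetry} we mean a family of automorphisms of $H_4$, $H_2$, $\pi_3$ and $H_3$ that commutes with the maps from $b$ onwards. Whitehead \cite{Whi} proved that every symmetry is induced by a self-equivalence. So no symmetry has order two or infinite order. Since $\Gamma(-1)=1$, changing the sign on $H_2$ alone is a symmetry. Hence $2H_2=0$ and $4\Gamma(H_2)=0$.

Let $P$ be the third Postnikov section of $X$. The group $\Ext(H_2,\pi_3)=H^3(K(H_2,2);\pi_3)$ acts on $P$ over $K(H_2,2)$, trivially on homotopy groups. This embeds it in $\E(P)$. Indeed, it embeds in $H^3(P;\pi_3)$, which acts freely on $[P,P]$ because $\Map(P,K(H_2,2))$ is homotopically discrete.

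As $\dim X\le4$, each of these equivalences of $P$ is induced by a self-map $f$ of $X$. This map is the identity on $H_2$ and $H_3$. On $H_4$, the difference $f_*-1$ takes values in $\ker b$, the image of $\pi_4$. Since $H_4$ is a free direct summand of the cellular $4$-chains, we can alter $f$ on the $4$-cells so that $f_*=1$. Then $f$ is an equivalence. So the $\F_2$-vector space $\Ext(H_2,\pi_3)$ is a subquotient of $\Z/5$, and it vanishes. This means that $\pi_3=2\pi_3$.

The $2$-primary torsion subgroup $D$ of $\pi_3$ is then divisible, hence a direct summand, and it contains the image of $i$. Multiplication by $5$ on $D$ and by $1$ on a complement defines a symmetry, which has infinite order unless $D=0$. So $D=0$ and $i=0$. Now changing the sign on $\pi_3\cong H_3$ is a symmetry, so $\pi_3=2\pi_3=0$.

If $H_4$ had two basis elements, $e_1\mapsto e_1+4e_2$ would give a symmetry of infinite order. As $b$ is onto, we conclude that $H_4=\Z$ and $H_2=\Z/2$. Every element of $\E(X)$ then acts trivially on $H_4$ and on $P=K(\Z/2,2)$. So $\E(X)$ is the orbit of the identity under the kernel of the Hurewicz map on $H^4(X;\pi_4)=\pi_4$. This kernel is a finite $2$-group, since $X$ has finite type and $X[1/2]\simeq S^4[1/2]$. It has no orbit with five elements, a contradiction.
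\end{proof}

\section{Example}\label{sec:example}

We illustrate the case $n=1$ with the groups considered in \cite[Section 5]{CMV}, namely $G_1=\Z/8$, $G_2=\Z/4$ and $H=\langle(2,2)\rangle$. Here $N_1=\langle4\rangle$ and $N_2=0$. The partial bijection of Lemma \ref{lem:goursat} is
\[\sigma(\{0,4\})=0,\qquad\sigma(\{2,6\})=2.\]
The map of Section \ref{sec:five} therefore factors as
\[X_{\Z/8}\longrightarrow S^2_\Q\times S^2_\Q\longrightarrow X_{\Z/4}.\]
The element $2$ of either group exchanges the two spheres, and the element $4\in G_1$ fixes both. An odd element of either group moves them to a different pair of spheres. The pairs that commute with $f$ are thus $(0,0)$, $(2,2)$, $(4,0)$ and $(6,2)$. Every other subgroup of $\Z/8\times\Z/4$ is realised by a map between the same two complexes.

\end{document}
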